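\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\disk}{\mathbb{D}}
\newcommand{\uc}{\mathbb{S}^1}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\phd}{\mathrm{PHD}}
\newcommand{\poly}{\mathrm{Poly}}
\newcommand{\per}{\mathrm{Per}_1(1)}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\ph}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ta}{\theta}
\newcommand{\vt}{\vartheta}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[The closure of the Principal Hyperbolic Domain]
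{Essential loops and inaccessible cusps in the closure of the
Principal Hyperbolic Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every degree $d\ge 4$ the closure of the Principal
Hyperbolic Domain is not simply connected. In fact, its first homology
and its first \v Cech cohomology have infinite rank. We also show that
this closure is not polynomially convex, and that it contains an open
piece of a parabolic hypersurface which no path in the domain can reach.
The main tool holds in all degrees: landing points of periodic external
rays are continuous on the entire closure.
\end{abstract}

\maketitle

\section{Introduction and the main results}

Let $\poly_d\cong\C^{d-1}$ be the space of monic centered polynomials of
degree $d$, and let $\M_d\subset\poly_d$ be the connectedness locus. The
\emph{Principal Hyperbolic Domain} $\phd_d$ is the hyperbolic component
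of $z^d$. It consists of all polynomials having an attracting fixed
point whose immediate basin contains every finite critical point. We
study the compactum
$$X_d=\ol{\phd_d}.$$

The set $X_2$ is the closed disk bounded by the Main Cardioid. Blokh,
Oversteegen, Ptacek and Timorin \cite{bopt11} characterized the
laminations of the Main Cardioid by the simplicity of their dynamical
core. They then began to describe the analogous object in higher degree
\cite{bopt11,bopt14,bopt18}. Another motivation comes from McMullen
\cite{mcm94}, who compared $\phd_d$ with a Bers slice and posed a number
of problems about its boundary.

The set $X_d$ lies between two sets whose global structure is simple.
The domain $\phd_d$ is an open cell \cite{mil12} and a domain of
holomorphy \cite{dem01}. The locus $\M_d$ is polynomially convex and
\emph{cellular}, i.e., it is the intersection of a nested sequence of
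closed balls \cite{bh88,lav89,dp11}.

Much has recently been learned about the boundary of $\phd_d$. Luo
\cite{luo24} classified the combinatorial types of geometrically finite
polynomials on it. He also showed that for $d\ge4$ the domain bumps into
itself, so that $X_d$ is not a manifold with boundary. Cao, Wang and Yin
\cite{cwy1,cwy2} proved local connectivity of Julia sets, rigidity and a
boundary extension theorem for boundary maps with an attracting fixed
point. Gao, Wang and Wang \cite{gww25} showed that the boundary has full
Hausdorff dimension. Gao, Peng and Wang \cite{gpw26} proved that
\emph{cusps} (geometrically finite maps with parabolic cycles) are dense
in it.

These results do not determine the global topology of $X_d$. In
particular, a loop through a self-bump might be contracted by sliding it
along a family of self-bumps, possibly through maps with a neutral fixed
point. Our first theorem shows that infinitely many independent loops
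cannot be contracted.

\begin{thm}\label{t:loops}
Let $d\ge4$. There are loops $\ell_j:\uc\to X_d$ and continuous maps
$\Phi_j:X_d\to\uc$, $j=1,2,\dots$, such that $\Phi_i\circ\ell_j$ has
degree $1$ if $i=j$ and degree $0$ otherwise. Hence $H_1(X_d;\Z)$ and
$\check H^1(X_d;\Z)$ have infinite rank, and $X_d$ is neither simply
connected nor cellular.
\end{thm}

In degree three, slices of $X_3$ are expected to have no bounded
complementary components, see \cite{bopt18}. In higher degrees such
holes do exist.

\begin{thm}\label{t:hull}
Let $d\ge4$. There is a continuous map $\ol\disk\to\poly_d$, holomorphic
in $\disk$, which takes $\uc$ into $X_d$ and takes some point of $\disk$
outside $X_d$. Hence $X_d$ is not polynomially convex.
\end{thm}

Let $\per\subset\poly_d$ be the hypersurface of polynomials with a fixed
point of multiplier $1$. Cusps are usually constructed as endpoints of
pinching paths. It turns out that many cusps of $\phd_d$ are not
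endpoints of any path in $\phd_d$.

\begin{thm}\label{t:inacc}
Let $d\ge4$. There is a non-empty relatively open set
$\Omega\subset\per$, consisting of cusps on the boundary of $\phd_d$,
such that no path in $\phd_d$ converges to a point of $\Omega$. The same
holds for paths in $X_d\sm\per$.
\end{thm}

To prove Theorem~\ref{t:loops} we must control all maps in $X_d$,
including those with Siegel or Cremer points. This control comes from
the next result. For a periodic angle $\ta$, let $z_\ta(f)$ be the
landing point of the external ray of $f$ with angle $\ta$.

\begin{thm}\label{t:rays}
Let $d\ge2$. For every periodic angle $\ta$, the function $z_\ta$ is
continuous on $X_d$. Moreover, every $f\in X_d$ has a non-repelling
fixed point $\alpha$ with the following property. For every $n$, the
multiplicity of a fixed point $y$ of $f^n$ equals the number of
$f^n$-invariant external rays landing at $y$, increased by one if
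$y=\alpha$.
\end{thm}

In particular, only $\alpha$ can be rotational, in agreement with
\cite{bopt11,bopt14}. The polynomials constructed for
Theorems~\ref{t:loops}--\ref{t:inacc} have no periodic rotational sets
at all. Our constructions need two critical points outside the
attracting basin, and they leave the topology of $X_3$ open.

Several ideas below come from earlier work. It is known that the closure
of a hyperbolic component need not be a union of quasiconformal
conjugacy classes \cite{tan02}. The holomorphic index is used in
\cite[Example 6.2]{cwy1} to exclude from $X_4$ maps like those in
Theorem~\ref{t:hull}; the new point is that such maps are surrounded by
$X_d$. Lemma~\ref{l:jump} is a version of the description of limits of
rays by Petersen and Zakeri \cite{pz}. Our fixed point counts follow
Goldberg and Milnor \cite{gm93}, and Lemma~\ref{l:start} uses a standard
argument on parameter rays, cf.\ \cite{roe07}. Finally, the idea of
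converting the oscillation of a curve in a repelling \'Ecalle cylinder
into an obstruction in parameter space is taken from Hubbard and
Schleicher \cite{hs14}. Inou and Mukherjee \cite{im18} used a real
family with growing critical \'Ecalle height, similar to the one in
Section~\ref{s:inacc}, to study the bifurcation measure.

\subsubsection*{Organization of the paper}
Section~\ref{s:prel} lists the known results that we need.
Theorem~\ref{t:rays} is proven in Section~\ref{s:rays}. In
Section~\ref{s:disks} we construct holomorphic disks of parabolic
polynomials and prove Theorem~\ref{t:hull}. Their boundaries give the
loops of Theorem~\ref{t:loops}, as shown in Section~\ref{s:loops}.
Section~\ref{s:inacc} is devoted to Theorem~\ref{t:inacc}.

\section{Preliminaries}\label{s:prel}

We identify a monic polynomial with its centered conjugate under a
translation. Angles belong to $\R/\Z$, and $\si(\ta)=d\ta$. A
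\emph{hole} of a finite set of angles is a component of its complement,
and $|I|$ is the length of an arc $I$. For $f\in\M_d$, let $K_f$ be the
filled Julia set and let $\Psi_f:\C\sm\ol\disk\to\C\sm K_f$ be the
inverse B\"ottcher map. It depends continuously on $f$.

\subsection{Rays and fixed points}
The following facts can be found in \cite{dh,mil06}. Let $f\in\M_d$. A
periodic ray lands at a repelling or parabolic periodic point.
Conversely, at least one ray lands at every such point, and all rays
landing there have the same period. A parabolic fixed point has
multiplier $1$ if and only if its rays are fixed. If $z_\ta(f)$ is
repelling, then $z_\ta(g)$ is its continuation for all $g\in\M_d$ near
$f$. If $g\in\phd_d$, then the Julia set is a Jordan curve, and distinct
rays land at distinct points.

The rays landing at a point $y$, together with $y$, cut the plane into
\emph{sectors} at $y$.

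\begin{thm}[{\cite[Theorem 3.3]{gm93}}]\label{t:gm}
Let $F$ be a polynomial with connected Julia set. Cut the plane along
all fixed rays and their landing points. Then each resulting region
contains exactly one object of the following two kinds: a fixed point,
or an invariant immediate parabolic basin.
\end{thm}

A fixed point with multiplier $\rho\ne1$ has \emph{index} $1/(1-\rho)$.
The point is repelling if and only if the real part of its index is less
than $\frac12$. The indices of all finite fixed points of a polynomial
add up to $0$. The sum of the indices in a disk varies continuously with
the map as long as no fixed point lies on the boundary of the disk. See
\cite[\S12]{mil06}.

An \emph{invariant strip of width $h$} for $F$ is a holomorphic map $r$
on $\{|\im w|<h/2\}$ with $F(r(w))=r(w+1)$. It \emph{issues from} $y$ if
$r(w-k)\to y$ locally uniformly as $k\to+\infty$.

\begin{lem}\label{l:strip}
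Suppose that an invariant strip $r$ of width $h$ lies in the Fatou set
and issues from a repelling fixed point with multiplier $\rho$. Suppose
that distinct points $w$ give distinct backward orbits $(r(w-k))_k$. Let
$L$ be the value of $\log\rho$ by which the logarithm of the Koenigs
coordinate increases along $r$ from $w$ to $w+1$, where $\re w\ll0$.
Then $2\pi\re(1/L)\ge h$.
\end{lem}

\begin{proof}
The quotient of the strip by $\Z$ is an annulus of modulus $h$. It
embeds in the torus $\C/(L\Z+2\pi i\Z)$ in the homotopy class of $L$.
The length--area inequality gives $h\le2\pi\re L/|L|^2$.
\end{proof}

If $F$ has degree $D$ and $\ta$ is a fixed angle, then
$\Psi_F(\exp(2\pi i\ta+D^w))$ is an invariant strip of width
$\pi/\log D$. This gives the Pommerenke--Levin--Yoccoz inequality at a
repelling landing point:
\begin{equation}\label{e:ply}
|L|^2\le 2\log D\cdot\re L .
\end{equation}

\subsection{Parabolic points}\label{ss:par}
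Let $x$ be a fixed point of a polynomial $F$ with $F'(x)=1$ and
$F''(x)\ne0$, and let $B$ be its immediate basin. There are an
attracting Fatou coordinate $\ph:B\to\C$ and a repelling Fatou
parametrization $\psi:\C\to\C$, with
$$\ph\circ F=\ph+1,\qquad F(\psi(w))=\psi(w+1).$$
The map $\ph$ takes an attracting petal $P$ conformally onto a right
half-plane, and $\psi$ takes a left half-plane conformally onto a
repelling petal. Both maps are unique up to translation, and can be
chosen to depend continuously on $F$ as long as the parabolic point
persists. If $|\im w|$ is large, then $\psi(w)\in B$, and
$\ph(\psi(w))-w$ is bounded.

Every backward orbit which converges to $x$ and is not constant has the
form $(\psi(w-k))_k$ for a unique $w$. Hence a curve or strip $r$ with
$F(r(w))=r(w+1)$, which omits $x$ and issues from $x$, equals
$\psi\circ\ga$ for a unique continuous $\ga$ with $\ga(w+1)=\ga(w)+1$.
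We call $\ga$ the \emph{trace} of $r$.

Let $\Lambda$ be the union of the sets $\ph(c)+\Z$ over the critical
points $c\in B$ of $F$. Then $\ph$ is a covering over $\C\sm\Lambda$, as
one sees by pulling back small disks from $P$. A curve
$\delta:\R\to\C\sm\Lambda$ with $\delta(t+1)=\delta(t)+1$ therefore has
a unique $\ph$-lift $\hat\delta$ such that $\hat\delta(t)\in P$ for
large $t$. We call it \emph{the lift} of $\delta$. It satisfies
$F(\hat\delta(t))=\hat\delta(t+1)$.

\begin{lem}\label{l:homot}
Suppose that $\delta_0$ and $\delta_1$ are homotopic through such
curves. If $\hat\delta_0(t)\to y\in\partial B$ as $t\to-\infty$, then
$\hat\delta_1(t)\to y$ as well.
\end{lem}

\begin{proof}
The hyperbolic metric of $\C\sm\Lambda$ is invariant under $\Z$. Hence
the lifted homotopy moves points a bounded hyperbolic distance in
$B\sm\ph^{-1}(\Lambda)$, and a fortiori in $B$.
\end{proof}

The lift of a horizontal line of large positive or negative height is a
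small loop which tends to $x$ in both directions.

We use parabolic implosion in the following form. Both claims follow
from the existence and convergence of perturbed Fatou coordinates.

\begin{thm}[\cite{lav89,dou94,shi00}]\label{t:impl}
There is a constant $\kappa$ with the following property. Suppose that
polynomials $G_k\to F$ have fixed points $x_k\to x$ with multipliers
$\exp(2\pi i/T_k)$, and that $N_k+\kappa-T_k\to s\in\C$ for some
integers $N_k\to+\infty$. Then:
\begin{enumerate}
\item $G_k^{N_k}\to\psi(\ph+s)$ locally uniformly on $B$.
\item Let $h_k$ be the branch of $G_k^{-1}$ near $x$ which fixes $x_k$.
Let $C\subset\C$ be compact and let $\e>0$. If the integer $M$ is large
enough, then for large $k$ the points $h_k^j(\psi(w-M))$, where $w\in C$
and $0\le j\le N_k-2M$, are defined and lie within $\e$ of $x$.
Moreover, uniformly on $C$,
$$h_k^{N_k-2M}(\psi(w-M))\to(\ph|_P)^{-1}(w-s+M).$$
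\end{enumerate}
\end{thm}

In this situation we say that the sequence has \emph{phase} $s$. If
$F=f^n$ with $f\in\poly_d$, then every phase is realized by a sequence
$G_k=g_k^n$ with $g_k\to f$ in $\poly_d$. Indeed, the multiplier is not
identically $1$ on any local branch of the hypersurface
$\{(g,z):g^n(z)=z\}$, since otherwise the discriminant of $g^n(z)-z$
would vanish for all $g$, including $z^d$. Hence the multiplier takes
all values near $1$ arbitrarily close to $(f,x)$.

\section{Periodic rays of polynomials in $X_d$}\label{s:rays}

\subsection{Proof of Theorem~\ref{t:rays}}
Let $g_k\in\phd_d$ converge to $f$. After passing to a subsequence, the
attracting fixed points of $g_k$ converge to a non-repelling fixed point
$\alpha$ of $f$. Fix $n$, and set $F=f^n$ and $D=d^n$. In this
subsection $\ta$ ranges over the $D-1$ angles fixed by $\si^n$. We may
assume that $z_\ta(g_k)\to w_\ta$ for each $\ta$.

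Let $m_y$ be the multiplicity of a fixed point $y$ of $F$. Let $a_y$ be
the number of $\ta$ with $w_\ta=y$, and let $r_y$ be the number of $\ta$
with $z_\ta(f)=y$. The fixed points of $g_k^n$ are its attracting point
and the points $z_\ta(g_k)$. Hence
\begin{equation}\label{e:count}
m_y=a_y\quad(y\ne\alpha),\qquad m_\alpha=a_\alpha+1 .
\end{equation}

Define a graph whose vertices are the regions of Theorem~\ref{t:gm} and
the landing points of the fixed rays of $F$. Join a landing point to
every region having it on the boundary. This graph is a tree, and the
edges at a landing point $y$ correspond to the $r_y$ sectors at $y$.
Orient the edge between $y$ and a region $R$ towards $y$ if $R$ contains
an immediate basin of $y$, and towards $R$ otherwise.

\begin{lem}\label{l:jump}
The point $w_\ta$ is a vertex of this tree, and there is an oriented
path, possibly trivial, from $w_\ta$ to $z_\ta(f)$.
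\end{lem}

\begin{proof}
By \eqref{e:ply}, the point $w_\ta$ is repelling or has multiplier $1$.
Suppose that it is repelling. Some periodic ray of $f$, say with angle
$\eta$, lands at it. Then $z_\eta(g_k)=z_\ta(g_k)$ for large $k$. So
$\eta=\ta$, and we are done.

Now let the multiplier be $1$. Put
$r_k(w)=\Psi_{g_k}(\exp(2\pi i\ta+D^w))$. We may assume that the
closures of the curves $r_k((-\infty,0])$ have a Hausdorff limit
$\mathcal L$; it contains $w_\ta$. We prove the following claim.

\emph{If $y\in\mathcal L$ is a fixed point of multiplier $1$ and
$y\ne z_\ta(f)$, then $y$ lies on the boundary of an invariant immediate
basin of a parabolic point $y'\in\mathcal L\sm\{y\}$.}

Let $\mathcal R$ be the closure of the set of all subsequential limits
of maps $r_k(\cdot+t_k)$ with real $t_k\to-\infty$. It is a compact
family of invariant strips for $F$, preserved by real translations.
Every $r\in\mathcal R$ takes values in $K_f$, and
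$r(\R)\subset\mathcal L$. If $r$ is not constant, then its image is
open, and so lies in an invariant bounded Fatou component.

Let $\Delta$ be a small closed disk about $y$, disjoint from the ray of
$f$ with angle $\ta$. By the flower theorem, we may assume that every
forward or backward orbit which stays in $\Delta$ converges to $y$. For
small $\e>0$, let $t_k$ be the largest $t\le0$ with $|r_k(t)-y|\le\e$.
Then $t_k\to-\infty$, and in the limit we obtain $r^\e\in\mathcal R$
with
$$|r^\e(0)-y|=\e,\qquad |r^\e(t)-y|\ge\e\quad\text{for all }t\ge0.$$
In particular, there is a least $t_\e>0$ with
$r^\e(t_\e)\in\partial\Delta$. Any limit of $r^\e$ as $\e\to0$ takes the
value $y$, which is in the Julia set, and so is constant. Therefore
$t_\e\to\infty$.

Let $r$ be a limit of $r^\e(\cdot+t_\e)$ as $\e\to0$. Then
$r(0)\in\partial\Delta$ and $r((-\infty,0])\subset\Delta$, so that
$r(-j)\to y$. Thus $r$ is not constant, and its image lies in an
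invariant bounded Fatou component $B'$ with $y\in\partial B'$. This
component is not a Siegel disk, because it contains a backward orbit
tending to its boundary. It is not an attracting basin, because $r(0)$
is a limit of points which escape under $g_k$. Hence $B'$ is a basin of
the parabolic point $y'=\lim r(j)\in\mathcal L$. For some $\e$ we have
$r^\e(t_\e)\in B'$, and the orbit of this point stays away from $y$. So
$y'\ne y$, and the claim is proven.

By Theorem~\ref{t:gm}, the region $R\supset B'$ contains no basin of
$y$. Hence $y\to R\to y'$ is an oriented path. Start with $y=w_\ta$ and
repeat. An oriented path in a finite tree must end, and ours can only
end at $z_\ta(f)$.
\end{proof}

Call a vertex a \emph{sink} if it has no outgoing edge. By
Theorem~\ref{t:gm}, a region is a sink exactly when it contains a fixed
point $y$. In that case $a_y=0$ by Lemma~\ref{l:jump}, so $y=\alpha$ by
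\eqref{e:count}. A landing point $y$ has $m_y-1$ immediate basins, and
they lie in distinct regions. So it has $r_y-m_y+1$ outgoing edges. If
it is a sink, then Lemma~\ref{l:jump} gives $a_y\le r_y=m_y-1$, and
again $y=\alpha$.

Thus there is exactly one sink, namely $\alpha$ or the region containing
$\alpha$. A tree has one more vertex than it has edges, so every other
vertex has exactly one outgoing edge. It follows that $m_y=r_y$ for
$y\ne\alpha$, and that $m_\alpha=r_\alpha+1$. This is the second claim
of the theorem.

Comparing with \eqref{e:count}, we get $a_y=r_y$ for all $y$. Hence the
sum of the distances in the tree from the points $w_\ta$ to the sink
equals the same sum for the points $z_\ta(f)$. A non-trivial oriented
path decreases the distance to the sink. By Lemma~\ref{l:jump}, we must
have $w_\ta=z_\ta(f)$ for every $\ta$.

We have shown that $z_\ta(g)\to z_\ta(f)$ as $g\in\phd_d$ tends to any
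$f\in X_d$. As $\phd_d$ is dense in $X_d$, the function $z_\ta$ is
continuous on $X_d$. \qed

\subsection{The number of rays at a periodic point}
Let $f\in X_d$, and let $x\ne\alpha$ be a point of period $n$. By
Theorem~\ref{t:rays}, the rays landing at $x$ have period $n$. The proof
above shows that exactly one sector at $x$ contains no immediate basin
of $x$, and that this sector contains $\alpha$. Call the remaining
sectors \emph{outer}.

\begin{lem}\label{l:outer}
An outer sector $W$ at $x$ contains no point of the orbit of $x$.
\end{lem}

\begin{proof}
Suppose that $F(x)\in W$, where $F=f^j$ and $0<j<n$. Add the circle at
infinity to the plane, and extend $F$ to it as $\si^j$. The closure
$\ol W$ is a closed disk, cut off by an arc $\Gamma$ made of two rays
and their endpoints. The arc $F(\Gamma)$ is disjoint from $\Gamma$, so
it lies in $\ol W\sm\Gamma$.

Let $\pi$ be a retraction onto $\ol W$ which takes the complement of
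$\ol W$ to $\Gamma$. Then $\pi\circ F$ has the same fixed points in
$\ol W$ as $F$, and agrees with $F$ near them. The Lefschetz index of a
finite fixed point is its multiplicity. A fixed point at infinity is a
saddle, of Lefschetz index $-1$. These indices add up to $1$. Hence the
number of fixed points of $F$ in $W$, counted with multiplicity, exceeds
the number of fixed rays in $W$ by one. As $\alpha\notin W$, this
contradicts Theorem~\ref{t:rays}.
\end{proof}

\begin{dfn}
The \emph{weight} of a periodic angle $\ta$ is
$\wt(\ta)=\sum_I\lfloor d|I|\rfloor$, where $I$ ranges over the holes
of the orbit of $\ta$.
\end{dfn}

\begin{lem}\label{l:weight}
Suppose that $\wt(\ta)<d-1$. Then for every $f\in X_d$ we have
$z_\ta(f)\ne\alpha$, and at most $\wt(\ta)+1$ rays land at $z_\ta(f)$.
\end{lem}

\begin{proof}
A fixed angle has weight $d$, so $\ta$ is not fixed. Suppose that
$z_\ta(f)=\alpha$. Then $\si$ preserves the circular order on the orbit
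of $\ta$. Hence $I=(a,b)\mapsto I'=(\si a,\si b)$ permutes the holes of
this orbit. Summing the equalities $d|I|=|I'|+\lfloor d|I|\rfloor$ gives
$\wt(\ta)=d-1$, a contradiction.

Let $r$ rays land at $x=z_\ta(f)$. By Lemma~\ref{l:outer}, the arcs of
angles of the outer sectors along the orbit of $x$ are pairwise
disjoint, and they miss the orbit of $\ta$. Since $f$ takes immediate
basins to immediate basins, these arcs form $r-1$ cycles under
$(a,b)\mapsto(\si a,\si b)$. This operation multiplies lengths less than
$1/d$ by $d$. So each cycle contains an arc of length at least $1/d$,
whence $r-1\le\wt(\ta)$.
\end{proof}

\section{Holomorphic disks of parabolic polynomials}\label{s:disks}

From now on $d\ge4$ and $m=d-2\ge2$.

\subsection{A sufficient condition for belonging to $X_d$}

\begin{dfn}\label{d:adm}
A polynomial $f\in\poly_d$ is \emph{special of period $n$} if the
following holds.
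\begin{enumerate}
\item It has an attracting fixed point whose immediate basin $U$
contains $d-3$ critical points, counted with multiplicity.
\item It has a point $x$ of period $n$ which is a fixed point of
$F=f^n$ of multiplicity two, and the immediate basin $B$ of $x$ contains
the remaining critical points $c_1$, $c_2$.
\end{enumerate}
We then use the notation of Subsection~\ref{ss:par}, and put
$v_j=\ph(c_j)$. Call $f$ \emph{admissible} if there are a connected open
set $A\subset\psi^{-1}(U)$ with $A+1=A$ and a number $s$ such that
$v_1+s$ and $v_2+s$ belong to $A$.
\end{dfn}

\begin{lem}\label{l:fit}
An admissible polynomial belongs to $X_d$.
\end{lem}

\begin{proof}
We have $\Lambda=\{v_1,v_2\}+\Z$. The open set $(A-s)/\Z$ contains an
essential simple closed curve of the cylinder $\C/\Z$ passing through
$\Lambda/\Z$. The cylinder punctured at $\Lambda/\Z$ deformation
retracts onto a thin punctured annulus about this curve. Hence the
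fundamental group of $(A-s)\sm\Lambda$ maps onto that of $\C\sm\Lambda$.
As $\ph$ is a covering over $\C\sm\Lambda$, the set $\ph^{-1}(A-s)$ is
connected. Choose a connected open set $Y$, relatively compact in
$\ph^{-1}(A-s)$, which contains $c_1$, $c_2$ and $F(c_1)$.

Take $g_k\to f$ such that $g_k^n$ has phase $s$. By
Theorem~\ref{t:impl}(1), for large $k$ the set $Y$ lies in the basin of
the attracting fixed point of $g_k$. Since $g_k^n(Y)$ meets $Y$, the
Fatou component containing $Y$ is periodic, so it is the immediate
basin. This basin thus contains the two critical points near $c_1$,
$c_2$. It also contains the other $d-3$ critical points, because it
contains any given compact subset of $U$ once $k$ is large. Hence
$g_k\in\phd_d$.
\end{proof}

\subsection{Construction of the disks}
Fix an angle $\vt$ of period $n$ under multiplication by $m$.

\begin{lem}\label{l:start}
There is a monic polynomial $f_0\in X_d$ with the following properties.
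The point $0$ is fixed, and $f_0$ is conformally conjugate to $z^m$ on
the immediate basin $U$ of $0$. The only other critical point $c$ is
double. The internal ray of $U$ with angle $\vt$ lands at a point of
period $n$ and multiplier $1$. If $\vt=0$, then $f_0$ and this ray are
real.
\end{lem}

\begin{proof}
Let $p(z)=\lambda\int_0^zw^{m-1}(w-1)^2dw$, where $\lambda>0$ is small.
The critical point $1$ lies in the immediate basin of $0$. The real
inverse B\"ottcher map at $0$ with positive derivative is univalent on a
disk $|z|<r_0<1$, and it tends to $1$ as $z\to r_0$.

If $\re u>0$, then the map $z\mapsto z|z|^{u-1}$ is quasiconformal and
commutes with $z^m$. Spread its Beltrami coefficient over the basin of
$0$ and integrate it. For every $\xi=r_0^u\in\disk\sm\{0\}$ this gives a
monic polynomial $p_\xi\in\phd_d$ fixing $0$. Its inverse B\"ottcher map
$\beta_\xi$ is univalent on $|z|<|\xi|$, and tends to the double
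critical point as $z\to\xi$.

Let $\xi$ tend radially to $e^{2\pi i\vt}$. Along a subsequence,
$p_\xi\to f_0$ and $\beta_\xi\to\beta$. The coefficient of $z^m$ in
$p_\xi$ equals $\beta_\xi'(0)^{1-m}$ and is bounded, so $\beta$ is not
constant. Hence $\beta$ is an inverse B\"ottcher map of $f_0$, univalent
on all of $\disk$, and $\beta(\disk)=U$.

As for external rays, the internal ray with angle $\vt$ lands at a fixed
point $x$ of $f_0^n$ which is repelling or has multiplier $1$. By the
maximum principle, distinct internal rays land at distinct points, so
$x$ has period $n$. Suppose that $x$ is repelling. Take a small disk
$\Delta$ about $x$ which the local inverse of $f_0^n$ maps compactly
into itself. For $p_\xi$ near $f_0$, a fundamental segment of its ray
with angle $\vt$ lies in $\Delta$. The rest of this ray is obtained from
that segment by the local inverse of $p_\xi^n$, so it stays in $\Delta$.
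Then it cannot reach the critical point, a contradiction.

If $\vt=0$, take $u$ real.
\end{proof}

The parabolic cycle of $f_0$ attracts $c$ and has just one cycle of
basins. After replacing $\vt$ by another angle in its orbit, we may
assume that $c$ lies in the immediate basin $B$ of $x$.

\begin{prop}\label{p:family}
There is a holomorphic family $f_\zeta$, $\im\zeta>0$, of special
polynomials of period $n$, of the form $z^m(z^2+a_1z+a_0)$, with the
following properties.
\begin{enumerate}
\item Outside the full parabolic basin, $f_0$ is conjugate to $f_\zeta$
by a homeomorphism of $\C$ which is conformal on $U$ and on the basin of
infinity, and which preserves external angles.
\item $v_1=\zeta/2$ and $v_2=-\zeta/2$.
\item The lift of the real line issues from a repelling fixed point $b$
of $f_\zeta^n$.
\item If $\vt=0$ and $\zeta$ is purely imaginary, then $f_\zeta$, the
homeomorphism in {\rm(1)} and $\ph$ commute with complex conjugation.
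\end{enumerate}
\end{prop}

\begin{proof}
On $B$, the map $F=f_0^n$ is conjugate to a unicritical cubic Blaschke
product. The hyperbolic steps of its orbits tend to $0$, so its
Denjoy--Wolff point is a triple fixed point. Put the critical point at
$0$ and this fixed point at $1$. Then the Blaschke product is $Q(z^3)$,
where $Q(w)=(2w+1)/(w+2)$. We use this coordinate on $B$, and take $\ph$
real on the invariant diameter $(-1,1)$.

In the backward direction, the diameter lands at a fixed point
$b\in\partial B$ of $F$, which is repelling or has multiplier $1$. We
have $b\ne x$ by the maximum principle. Since $B$ lies in an outer
sector at $x$, Lemma~\ref{l:outer} shows that $b$ is not in the orbit of
$x$. There is no other parabolic cycle, so $b$ is repelling.

Let $\Delta$ be a small disk about $0$, disjoint from its forward
images. Let $\eta$ be a smooth real radial function, compactly supported
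in $\Delta$ and equal to $1$ near $0$. For small $\e>0$ put
$$\tilde F(z)=Q\bigl(z^3+\e z\eta(z)\bigr).$$
This map is quasiregular. It agrees with $F$ outside $\Delta$, maps
$\Delta$ onto $F(\Delta)$, and is an increasing diffeomorphism of the
diameter. Its critical points are $\pm i\sqrt{\e/3}$. Define $\tilde f$
as $(f_0^{n-1}|_{f_0(B)})^{-1}\circ\tilde F$ on $B$, and as $f_0$
elsewhere.

Every orbit of $\tilde F$ visits $\Delta$ at most once. Hence
$\tilde\ph=\lim(\ph\circ\tilde F^k-k)$ is quasiregular on $B$, and
$\tilde\ph\circ\tilde F=\tilde\ph+1$. The map $\tilde\ph$ takes the
diameter homeomorphically onto $\R$. The critical values of $\tilde F$
are non-real, complex conjugate and close to $\frac12$, and
$\ph'(\frac12)\ne0$. So, after adding a real constant, $\tilde\ph$ takes
the two critical points to $\pm ih$ with $h>0$.

Let $H_\zeta$ be the quasiconformal homeomorphism of $\C$ given by
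$$H_\zeta(u+iy)=u+\frac{\zeta y}{2h}\qquad(|y|\le h)$$
and by translations on the two remaining half-planes. It commutes with
real translations. Pull back the standard complex structure by
$H_\zeta\circ\tilde\ph$, spread it over the full parabolic basin by
$\tilde f$, and keep the standard structure elsewhere. We obtain an
$\tilde f$-invariant Beltrami coefficient of norm less than $1$, which
depends holomorphically on $\zeta$. Let $\chi_\zeta$ integrate it, with
$\chi_\zeta(0)=0$ and $\chi_\zeta(z)/z\to1$ at infinity. Then
$f_\zeta=\chi_\zeta\circ\tilde f\circ\chi_\zeta^{-1}$ is the desired
family, and $H_\zeta\circ\tilde\ph\circ\chi_\zeta^{-1}$ is its Fatou
coordinate. In the situation of (4), every step commutes with complex
conjugation.
\end{proof}

\begin{lem}\label{l:low}
If $\im\zeta<\mu=\pi/(n\log m)$, then $f_\zeta$ is admissible, and hence
belongs to $X_d$.
\end{lem}

\begin{proof}
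Let $\beta:\disk\to U$ be the inverse B\"ottcher map. The invariant
strip $\beta(\exp(2\pi i\vt-m^{nw}))$ has width $\mu$ and issues from
$x$. Its trace is injective. The image $A$ of the trace lies in
$\psi^{-1}(U)$, and $A/\Z$ is an essential annulus of modulus $\mu$ in
$\C/\Z$. It suffices to show that $A$ meets $A+\zeta$.

Otherwise $(A+\zeta)/\Z$ lies above $A/\Z$ in the cylinder, and all the
sets $A+k\zeta$, $k\in\Z$, are disjoint. Then $A/\Z$ embeds in the torus
$\C/(\Z+\zeta\Z)$, and the length--area inequality gives
$\mu\le\im\zeta$.
\end{proof}

Fix a number $y_0\in(0,\mu)$. Let $\rho(\zeta)$ be the multiplier of
$f_\zeta^n$ at $b$.

\begin{prop}\label{p:disk}
The following claims hold.
\begin{enumerate}
\item If $\im\zeta$ is large, then $f_\zeta\notin X_d$.
\item As $\zeta\to\infty$ with $\im\zeta\ge y_0$, we have
$\rho(\zeta)\to1$, and $f_\zeta$ converges to a polynomial
$f_\infty\in X_d$.
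\item For real $u$ with $|u|$ large, $\im\rho(u+iy_0)$ has the same sign
as $u$.
\end{enumerate}
\end{prop}

\begin{proof}
The strip $|\im w|<\frac12\im\zeta$ misses $\Lambda$. So the lift of the
real line extends to an injective invariant strip of width $\im\zeta$,
which issues from $b$. The value $L(\zeta)$ of $\log\rho(\zeta)$ given
by Lemma~\ref{l:strip} is continuous, hence holomorphic, in $\zeta$. Put
$\tau=2\pi i/L$. By that lemma,
\begin{equation}\label{e:lower}
\im\tau(\zeta)\ge\im\zeta .
\end{equation}

Suppose that $f_\zeta\in X_d$, and let $g\in\phd_d$ tend to $f_\zeta$.
The indices of the fixed points of $g^n$ add up to $0$. The index of the
attracting point tends to $1$, and all other indices have real part less
than $\frac12$. Hence $\re\frac1{1-\rho(\zeta)}\ge-1-d^n$. The function
$\frac1{1-e^L}+\frac1L$ is bounded for $|L|\le1$. Therefore there is a
constant $C$ such that
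\begin{equation}\label{e:upper}
\im\tau(\zeta)\le C\quad\text{whenever }f_\zeta\in X_d.
\end{equation}
Together with \eqref{e:lower}, this proves (1).

By \eqref{e:upper} and Lemma~\ref{l:low}, the positive harmonic function
$\im\tau$ is bounded on the line $\im\zeta=y_0/2$. By the Poisson
representation, $\im\tau-a\im\zeta$ is bounded above this line for some
constant $a$. By \eqref{e:lower}, $a\ge1$. A holomorphic function with
bounded imaginary part has derivative at most a constant over the
distance to the boundary. Hence
$$\tau(\zeta)=a\zeta+O(\log|\zeta|)\qquad
(\zeta\to\infty,\ \im\zeta\ge y_0).$$
Since $\rho=e^{2\pi i/\tau}$, this proves (3) and shows that
$\rho\to1$.

Let $Z$ be the set of polynomials $f=z^m(z^2+a_1z+a_0)$ such that $f^n$
has fewer than $d^n-n$ distinct fixed points. It is an algebraic subset
of $\C^2$. If $f\in Z$, then $f^n$ has more than $n$ invariant parabolic
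basins. These form at least two cycles under $f$, so both non-zero
critical points have bounded orbits. Thus $Z$ is bounded, and hence
finite.

The map $f_\zeta^n$ has exactly $d^n-n$ distinct fixed points. As
$\zeta\to\infty$ with $\im\zeta\ge y_0$, the simple fixed point $b$
merges with another one, because $\rho\to1$. So all limit points of the
bounded family $f_\zeta$ lie in $Z$. They form a connected set, hence a
single point $f_\infty$. It belongs to $X_d$ by Lemma~\ref{l:low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:hull}]
The map $\zeta\mapsto f_\zeta$ is continuous on the closed disk
$\{\im\zeta\ge y_0\}\cup\{\infty\}$ and holomorphic inside it. It takes
the boundary into $X_d$, and some interior points outside $X_d$. By the
maximum principle, its whole image lies in the polynomial hull of $X_d$.
\end{proof}

\section{Essential loops}\label{s:loops}

In this section we assume that \emph{all holes of the orbit of $\vt$
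under multiplication by $m$ are shorter than $1/m$}. There are such
angles of arbitrarily large period: it suffices that the periodic
expansion of $\vt$ in base $m$ contain all words of length three. Define
a loop $\ell_\vt:\R\cup\{\infty\}\to X_d$ by
$$\ell_\vt(u)=f_{u+iy_0},\qquad\ell_\vt(\infty)=f_\infty .$$

Let $f=\ell_\vt(u)$ with $u\in\R$. Here $\alpha=0$, as no ray lands at
$0$. By Theorem~\ref{t:rays}, exactly two rays land at $x$; let $\ta_1$,
$\ta_3$ be their angles. They bound the outer sector at $x$, which
contains $B$ and $b$. Exactly one ray lands at $b$; let $\ta_2$ be its
angle. These three angles are fixed by $\si^n$ and do not depend on $u$.

\begin{lem}\label{l:triple}
We have $\wt(\ta_1)=2$. The rays of $f_\infty$ with angles $\ta_1$,
$\ta_2$, $\ta_3$ land at the same point.
\end{lem}

\begin{proof}
We use the following consequence of the argument principle. Let $V$ be a
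Jordan domain in the sphere whose boundary passes through $\infty$ along
two external rays, and let $I$ be the arc of angles between these rays
in $V$. Suppose that $f$ is injective on $\partial V$. Then points on
one side of $f(\partial V)$ have $N$ preimages in $V$, and points on the
other side have $N+1$. Counting near $\infty$ gives
$N=\lfloor d|I|\rfloor$.

Let $\Gamma$ be the arc from $0$ to $\infty$ made of the internal ray
with angle $\vt$, the point $x$, and the external ray with angle
$\ta_1$. The map $f$ permutes the $n$ arcs $f^j(\Gamma)$ and is
injective on their union. They cut the sphere into $n$ domains $V$, one
for each hole of the orbit of $\ta_1$. The angle of $V$ at $0$ is less
than $1/m$ of a full turn. Counting near $0$ therefore shows that $N$ is
the number of zeros of $f$ in $V$. Apart from $0$, the polynomial $f$
has two zeros, and they do not lie on the arcs. Hence $\wt(\ta_1)=2$.

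Let $I_j$ be the open arc of angles of the outer sector at $f^j(x)$,
$0\le j<n$. These arcs are disjoint and miss the orbit of $\ta_1$, so
$\sum_j\lfloor d|I_j|\rfloor\le2$. The outer sector at $x$ contains $B$,
on which $f$ has degree three. So $\lfloor d|I_0|\rfloor=2$, and
$|I_j|<1/d$ for $j\ne0$. It follows that $\si^{n-1}$ maps $\ol I_1$
homeomorphically onto $\ol I_0$. Also, $\ol I_0\cap\si^{-1}(\ol I_1)$
consists of three arcs, each mapped homeomorphically onto $\ol I_1$.
Hence this set contains exactly three angles fixed by $\si^n$. They are
$\ta_1$, $\ta_2$, $\ta_3$.

Now consider $f_\infty$. By continuity of landing points, the rays with
angles $\ta_1$, $\ta_3$ land at one point $x_\infty$. The ray with angle
$\ta_2$ lands at a point $b_\infty\ne0$ at which $f_\infty^n$ has
multiplier $1$. By Theorem~\ref{t:rays}, a second ray lands at
$b_\infty$, and its angle $\eta\ne\ta_2$ is fixed by $\si^n$.

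Suppose that $b_\infty\ne x_\infty$. Then the images of these periodic
points are distinct too. As rays do not cross, $\eta\in I_0$ and
$\si\eta\in I_1$. By the above, $\eta=\ta_2$, a contradiction.
\end{proof}

Consider the set
$$T_\vt=\{g\in X_d: z_{\ta_1}(g)=z_{\ta_2}(g)=z_{\ta_3}(g)\}.$$
It is compact by Theorem~\ref{t:rays}, and the loop $\ell_\vt$ meets it
exactly at $f_\infty$. For $g\in X_d$ put
$$e_j(g)=(g^n)'(z_{\ta_j}(g))-1,\qquad S=e_1+e_2+e_3.$$
These functions are continuous on $X_d$. The next lemma shows that the
sign of $\im S$ distinguishes two sides of $T_\vt$ in $X_d$, along all
of $T_\vt$.

\begin{lem}\label{l:sides}
The set $T_\vt$ has a neighborhood in $X_d$ in which $\im S$ vanishes
only on $T_\vt$.
\end{lem}

\begin{proof}
Let $f\in T_\vt$ and $y=z_{\ta_1}(f)$. By Lemmas~\ref{l:weight}
and~\ref{l:triple}, we have $y\ne\alpha$, and exactly three rays land at
$y$. So $y$ is a fixed point of $f^n$ of multiplicity exactly three.
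Take a small disk $\Delta$ about $y$. For $g\in X_d$ near $f$, the map
$g^n$ has three fixed points in $\Delta$, counted with multiplicity, and
all the points $z_{\ta_j}(g)$ lie in $\Delta$. Put
$E=(\sum|e_j|^2)^{1/2}$. This function tends to $0$ as $g\to f$.

First let $g\in\phd_d$. Then the three points $z_{\ta_j}(g)$ are
distinct and repelling. Their indices $-1/e_j$ have bounded sum, and
each has real part less than $\frac12$. So each index has bounded real
part, that is, $\re e_j=O(|e_j|^2)$. Moreover,
$$e_1e_2+e_2e_3+e_3e_1=e_1e_2e_3\sum_j\frac1{e_j}=O(E^3).$$
Since $e_j^2=-|e_j|^2+2e_j\re e_j$, we obtain $S^2=-E^2+O(E^3)$. Hence
$|\im S|\ge E/2$ if $g$ is close to $f$.

By continuity, this inequality holds in a neighborhood of $f$ in $X_d$.
If $\im S(g)=0$ there, then each $z_{\ta_j}(g)$ is a multiple fixed
point of $g^n$. The disk $\Delta$ contains at most one such point, so
$g\in T_\vt$.
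\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:loops}]
Let $\nu(g)$ be the distance from $g$ to $T_\vt$. Choose $\e>0$ so that
$\im S\ne0$ on the set $\{g\in X_d:0<\nu(g)\le\e\}$. Define
$\Phi_\vt:X_d\to\uc$ by
$$\Phi_\vt(g)=\exp\bigl(\pi i\,\mathrm{sign}(\im S(g))\,\nu(g)/\e\bigr)
\quad\text{if }\nu(g)\le\e,$$
and by $\Phi_\vt(g)=-1$ otherwise. This map is continuous, and
$\Phi_\vt^{-1}(1)=T_\vt$.

For real $u$, the point $\Phi_\vt(\ell_\vt(u))$ differs from $1$, so it
has a continuous argument in $(0,2\pi)$. At $\ell_\vt(u)$ we have
$S=\rho(u+iy_0)-1$. By Proposition~\ref{p:disk}(3), the argument tends
to $0$ as $u\to+\infty$ and to $2\pi$ as $u\to-\infty$. Hence
$\Phi_\vt\circ\ell_\vt$ has degree $1$ for a suitable orientation of the
loop.

By Lemma~\ref{l:weight}, every polynomial in $T_\vt$ has a parabolic
point of period exactly $n$. On the other hand, a polynomial on
$\ell_\vt$ has no parabolic point of any other period. Indeed, both of
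its non-zero critical points are attracted to the parabolic cycle of
period $n$; for $f_\infty$ this holds because the cycle has two cycles
of basins. So if $\vt$ and $\vt'$ have different periods, then
$\ell_\vt$ misses $T_{\vt'}$. Then $\Phi_{\vt'}\circ\ell_\vt$ omits $1$
and has degree $0$. It remains to take a sequence of angles $\vt$ with
pairwise distinct periods.

The loops are thus independent in $H_1(X_d;\Z)$. The maps are
independent in $\check H^1(X_d;\Z)$, which is the group of homotopy
classes of maps $X_d\to\uc$. This group vanishes for a cellular set.
\end{proof}

\section{Inaccessible cusps}\label{s:inacc}

Let $\W$ be the set of special polynomials of period $1$ such that
$\im v_1>\im v_2$ and such that the lifts of the horizontal lines
between $v_1$ and $v_2$ issue from a repelling fixed point $b$. By
continuity of Fatou coordinates and stability of repelling points, $\W$
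is open in $\per$. It contains the family $f_\zeta$ built from $\vt=0$.

Call a simple curve $\ga:\R\to\C$ with $\ga(t+1)=\ga(t)+1$ a \emph{wall}.
A wall divides the plane into the part \emph{above} it and the part
\emph{below} it. All walls that we use are smooth.

\begin{lem}\label{l:wall}
Suppose that a point $p$ lies on or above a wall $\Gamma$, and on or
below a wall $\Gamma'$. Then every connected set lying below $\Gamma$
and above $\Gamma'$ is bounded.
\end{lem}

\begin{proof}
Such a set lies in a horizontal strip. Join $p$ to $+i\infty$ without
going below $\Gamma$, and to $-i\infty$ without going above $\Gamma'$,
by curves with bounded real part. The set misses all integer translates
of these curves.
\end{proof}

For a fixed angle $\ta$ and a number $\omega$ with $\re\omega>0$, the
curve
$$r(t)=\Psi_f\bigl(\exp(2\pi i\ta+d^t\omega)\bigr),\qquad t\in\R,$$
is called a \emph{slanted ray} with angle $\ta$. It is simple and
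invariant, and by Lindel\"of's theorem it lands at $z_\ta(f)$. If it
lands at $x$, then its trace is a wall.

\begin{dfn}
A polynomial $f\in\W$ is \emph{blocked} if two slanted rays with
different angles land at $x$, and their traces $\ga^+$, $\ga^-$ satisfy
the following conditions: $\ga^+$ lies above $\ga^-$, and there is $s$
such that $v_1+s$ is above $\ga^+$ while $v_2+s$ is below $\ga^-$.
\end{dfn}

Being blocked and being admissible are open conditions in $\W$. Indeed,
the trace of a slanted ray is determined by one fundamental segment in
the repelling petal, and such a segment moves continuously with $f$.
Admissibility means that some compact connected subset of $\psi^{-1}(U)$
contains $v_1+s$, $v_2+s$ and $v_1+s+1$, and a neighborhood of this
subset stays in $\psi^{-1}(U)$ under perturbation.

\subsection{Blocked polynomials are inaccessible}

\begin{lem}\label{l:pass}
Let $g_k\in\M_d$ converge to $f\in\W$ with phase $s$. Let $\ga$ be the
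trace of a slanted ray of $f$, and let $r_k$ be the slanted ray of $g_k$
with the same $\ta$ and $\omega$. Suppose that $\delta=\ga-s$ misses
$\Lambda$. Then
$$r_k\to\psi\circ\ga,\qquad r_k(\cdot-N_k)\to\hat\delta$$
locally uniformly, with derivatives. For every $\e>0$ there is $M$ such
that $r_k([M-N_k,-M])$ lies within $\e$ of $x$ for large $k$.
\end{lem}

\begin{proof}
The first limit follows from continuity of the B\"ottcher map. Apply
Theorem~\ref{t:impl}(2), with $C$ a compact neighborhood of
$\ga([0,1])$, to the segment $r_k([-M,1-M])$. By uniqueness of lifts,
$h_k(r_k(t))=r_k(t-1)$ throughout its passage near $x$. This proves the
last claim, and the second limit on $[M,M+1]$. That limit extends to the
right by invariance. It extends to the left because $\hat\delta$
contains no critical point. Finally, the curves $r_k$ extend
holomorphically to a fixed strip and are uniformly bounded on its left
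half, so the derivatives converge too.
\end{proof}

The next lemma limits the possible phases of sequences in $\phd_d$.

\begin{lem}\label{l:confine}
Let $f$ be blocked, and let $g_k\in\phd_d$ converge to $f$ with phase
$s$. Put $\delta=\ga^+-s$ and $\zeta=v_1-v_2$. Then neither of the
following can happen:
\begin{enumerate}
\item $v_1$ is above $\delta$, $v_2$ is below $\delta$, and $\delta$ is
disjoint from $\delta+\zeta$;
\item both $v_1$ and $v_2$ are above $\delta$.
\end{enumerate}
The same is true after interchanging $\ga^+$ with $\ga^-$, $v_1$ with
$v_2$, and ``above'' with ``below''.
\end{lem}

\begin{proof}
Let $r_k^\pm$ be the slanted rays of $g_k$ which correspond to
$\ga^\pm$.

(1) The wall $\delta+\zeta$ lies above $\delta$. So all walls
$\delta+j\zeta$, $j\in\Z$, are disjoint, and $\delta$ misses the lattice
$v_1+\Z+\zeta\Z$. Thus $\delta$ projects to a simple closed curve on a
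once-punctured torus. On this surface, simple closed curves in the same
non-zero homology class are isotopic \cite{fm12}. Hence $\delta$ is
homotopic, through walls in $\C\sm\Lambda$, to a horizontal line between
$v_1$ and $v_2$.

By Lemma~\ref{l:homot}, $\hat\delta$ issues from the repelling point
$b$. By Lemma~\ref{l:pass}, for large $k$ a fundamental segment of
$r_k^+$ lies in a small linearizing disk about $b$. So $r_k^+$ lands at
the continuation of $b$. But its landing point tends to $x$ by
Theorem~\ref{t:rays}, a contradiction.

(2) We will trap both rays $r_k^\pm$ in a domain where they must land
at the same point.

No point of $\Lambda$ lies below $\delta$. So $\delta$ can be pushed
down, through walls in $\C\sm\Lambda$, to a very low horizontal line. By
Lemma~\ref{l:homot}, the simple curve $\hat\delta$ tends to $x$ in both
directions. The lifted homotopy shrinks the loop $\hat\delta\cup\{x\}$
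to a small loop without meeting any critical value of $f$. It also moves
the trace $\ga_1$ of $\hat\delta$ far down inside $\psi^{-1}(B)$, which
is disjoint from $\ga^-$. Hence $\ga^+$, $\ga^-$, $\ga_1$ are disjoint
walls, listed from top to bottom.

Choose a smooth arc $a$ from $\ga^+(t_0)$ to $\ga_1(t_1)$, disjoint from
$a-1$, which meets each of the three walls once and transversally. Let
$Q$ be the $\psi$-image of the closed quadrilateral between $a$, $a-1$,
$\ga^+$ and $\ga_1$. Translate $a$ far to the left by an integer. Then
$Q$ is an embedded quadrilateral close to $x$, in the repelling
direction. As $\hat\delta$ returns to $x$ in the attracting direction,
it meets $Q$ only along the side lying on $\psi\circ\ga_1$.

By Lemma~\ref{l:pass}, for large $k$ the arc
$r_k^+([t_1-N_k-2,\,t_0+1])$ meets a neighborhood of $Q$ in just two
strands, which are $C^1$-close to $\psi\circ\ga^+$ and $\psi\circ\ga_1$.
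Fix such a $k$, and write $r=r_k^+$ and $t_2=t_1-N_k$. Perturb $\psi(a)$
slightly to an arc $a'$ joining $r(t_0)$ to $r(t_2)$. Then the three
arcs
\begin{gather*}
J_0=r([t_2,t_0-1]),\qquad J_1=r([t_0-1,t_0])\cup a',\\
J_2=h_k(a')\cup r([t_2-1,t_2])
\end{gather*}
have common endpoints and are otherwise disjoint. The curve
$J_1\cup J_2$ bounds a quadrilateral $Q'$ close to $Q$, and $J_0$ lies
outside $Q'$.

Let $V$ be the Jordan domain bounded by $J_0\cup J_1$. Outside a small
neighborhood of $x$, its boundary follows $\hat\delta$. So $\ol V$
contains no critical value of $g_k$. Let $h$ be the branch of $g_k^{-1}$
on $\ol V$ with $h(r(t_0))=r(t_0-1)$. Then $h(V)$ is the Jordan domain
bounded by $J_0\cup J_2$.

One of the three arcs lies inside the curve formed by the other two, and
it is not $J_0$. If it were $J_1$, then $V\subset h(V)$, and so
$g_k(\ol V)\subset\ol V$. This is impossible, because $\partial V$
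contains escaping points. So it is $J_2$. Hence $h(V)\subset V$ and
$Q'\subset\ol V$.

Each of the rays $r_k^\pm$ has a fundamental segment in $Q'$, which $h$
takes to the preceding segment. By induction, the tails of both rays lie
in $\ol V$, and they land at fixed points of $h$. There is no fixed
point on $\partial V$, and by the Schwarz lemma there is at most one in
$V$. Thus two rays with different angles land together. This contradicts
$g_k\in\phd_d$.

The last claim is proven in the same way, using high horizontal lines
instead of low ones.
\end{proof}

\begin{prop}\label{p:blocked}
If $f$ is blocked, then no path in $X_d\sm\per$ converges to $f$.
\end{prop}

\begin{proof}
Suppose that $g_u$, $0\le u<1$, is such a path. For $u$ near $1$, the
map $g_u$ has two distinct fixed points near $x$. It also has an
attracting fixed point, so both of them are repelling by
Theorem~\ref{t:rays}. Write their multipliers as $\exp(2\pi i/T)$ and
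$\exp(2\pi i/T')$, where $T,T'\to\infty$ as $u\to1$. Their indices are
$iT/2\pi+O(1)$ and $iT'/2\pi+O(1)$. These have bounded sum and real
parts less than $\frac12$. Hence $T+T'$, $\im T$ and $\im T'$ are
bounded.

Label the points so that $\re T>0$. Then $s(u)=\kappa-T$ is a path in a
horizontal strip, and its real part tends to $-\infty$. Call $s$ a
\emph{limit phase} if $s(u_k)\to s$ modulo $\Z$ for some $u_k\to1$.
Limit phases exist. Approximating the maps $g_{u_k}$, we see that each
limit phase is the phase of a sequence in $\phd_d$.

Put $\Gamma_j^\pm=\ga^\pm-v_j$. No limit phase lies on any of these four
walls, since otherwise a critical point would escape by
Theorem~\ref{t:impl}(1). So a tail of the path $s(u)$ lies on one side
of each wall, and the limit phases lie on the same sides.

As $f$ is blocked, some point is above $\Gamma_1^+$ and below
$\Gamma_2^-$. The tail is unbounded, so by Lemma~\ref{l:wall} it lies
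above $\Gamma_1^+$ or below $\Gamma_2^-$. These cases are symmetric;
assume the first. If the tail also lies above $\Gamma_2^+$, then a limit
phase contradicts Lemma~\ref{l:confine}(2). If it lies below
$\Gamma_2^+$, then $\Gamma_1^+$ and $\Gamma_2^+$ are disjoint by
Lemma~\ref{l:wall}, and a limit phase contradicts
Lemma~\ref{l:confine}(1).
\end{proof}

\subsection{Proof of Theorem~\ref{t:inacc}}
Let $\Omega$ be the set of all polynomials in $\W$ which are both
admissible and blocked. It is open in $\per$. By Lemma~\ref{l:fit} and
Proposition~\ref{p:blocked}, it remains to show that $\Omega$ is not
empty.

Consider the real polynomials $f=f_{iy}$, $y>0$, built from $\vt=0$.
Here $v_1=iy/2$ and $v_2=-iy/2$. Choose $\psi$ real. Then $\psi(\R)$ is
the internal ray of $U$ with angle $0$. Let $A$ be the component of
$\psi^{-1}(U)$ containing $\R$. It is symmetric with respect to $\R$,
and $A+1=A$. The number $h=\sup_{w\in A}\im w$ is positive. It is
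finite, because $\psi(w)\in B$ for large $\im w$.

\begin{lem}\label{l:wiggle}
There is a point $w$ with $0<\im w<h$ and $\psi(w)\notin K_f$.
\end{lem}

\begin{proof}
Otherwise $\psi$ maps the strip $|\im w|<h$ into $K_f$, and hence into
$U$. Then $A$ is this strip, and $\psi$ maps the line $\im w=h$ into
$\partial U$. Take a small half-disk in $A$ with diameter on this line,
so far to the left that $\psi$ is univalent near it. Let
$\beta:\disk\to U$ be the inverse B\"ottcher map. By reflection,
$\beta^{-1}\circ\psi$ extends holomorphically across the diameter, and
maps the diameter onto an arc of the unit circle.

This arc contains a point $e^{2\pi ij/m^k}$ in its interior. The
corresponding internal ray lands at a point $z$ in the $\psi$-image of
the diameter, and $f^k(z)=x$. Near $z$, the basin $U$ contains one side
of a smooth arc through $z$. There are no critical points in the Julia
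set, so the same is true near $x$. This is impossible, because $B$
contains sectors at $x$ with opening arbitrarily close to $2\pi$.
\end{proof}

\begin{lem}\label{l:either}
For every $y>0$, the polynomial $f_{iy}$ is admissible or blocked.
\end{lem}

\begin{proof}
If $y/2<h$, then $A$ contains a point $s+iy/2$ with $s$ real. By
symmetry it contains $s-iy/2$, so $f$ is admissible.

Let $y/2\ge h$, and take $w$ from Lemma~\ref{l:wiggle}. The backward
orbit $\psi(w-k)$ tends to $x$. The Julia set is locally connected,
since $f$ is geometrically finite \cite{dh}. So the B\"ottcher
coordinates of this orbit accumulate only at the finitely many fixed
angles whose rays land at $x$. Hence, for large $k$, they have the form
$\exp(2\pi i\ta+d^{-k}\omega)$. In other words, $w$ lies on the trace
$\ga^+$ of a slanted ray.

The wall $\ga^+$ misses $\R\subset A$, so it lies in the upper
half-plane. Its mirror image $\ga^-$ is the trace of a slanted ray with
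angle $-\ta$. We have $\ta\ne-\ta$. Indeed, otherwise the external ray
with angle $\ta$ would be real, and its trace would be $\R$.

The part of the plane above $\ga^+$ is connected. It contains points
with imaginary part less than $y/2$, namely some points near $w$. So it
contains a point $s+iy/2$ with $s$ real. By symmetry, $s-iy/2$ is below
$\ga^-$. Thus $f$ is blocked.
\end{proof}

The values of $y$ for which $f_{iy}$ is admissible, and those for which
it is blocked, form two open sets covering $(0,\infty)$. The first set
contains all small $y$ by Lemma~\ref{l:low}. It contains no large $y$ by
Lemma~\ref{l:fit} and Proposition~\ref{p:disk}(1), so the second set is
not empty either. Since $(0,\infty)$ is connected, the two sets meet.
Hence $\Omega\ne\varnothing$. \qed

\end{document}
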